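\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\EE{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\CC{\mathcal{C}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tmeet}{t_{\mathrm{meet}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tcoal}{t_{\mathrm{coal}}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\estart}[2]{\mathbb{E}_{#2}\!\left[#1\right]}
\newcommand{\prstart}[2]{\mathbb{P}_{#2}\!\left(#1\right)}

\begin{document}
\title{\bf Meeting times of non-reversible Markov chains}
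\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two independent copies of a reversible Markov chain meet in expected time at most the maximal hitting time $\thit$. Without reversibility this is false: on the directed cycle with $n$ states they can need time $n\thit/8$. We prove the conjecture of Aldous that a factor of order $n$ is the worst possible loss. Every irreducible continuous time chain on $n$ states satisfies $\tmeet\leq (n+1)\thit/2$. Moreover, the optimal factor is $(1+o(1))n/8$, so the directed cycle is asymptotically extremal. We also give a sharp refinement in terms of the mixing time, extend the bound $O(n\thit)$ to coalescing random walks, and show that additive symmetrisation multiplies commute times by at most $n/2$.
\newline
MSC 2020 \emph{subject classifications.} Primary 60J27; secondary 60J10, 60K35.
\end{abstract}

\section{Introduction}\label{sec:intro}

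The time taken by two independent copies of a Markov chain to meet is a basic quantity in the study of couplings, coalescing random walks and the voter model. For reversible chains it is controlled by hitting times, through arguments that rest on the symmetry of the Green function. In this paper we determine how much of this control remains when reversibility is dropped.

Throughout, $X$ is an irreducible continuous time Markov chain on a set $V$ of $n\geq 2$ states, with jump rates $q(x,y)$, transition probabilities $P_t(x,y)$ and stationary distribution $\pi$. No other assumption is made on the rates. We write $\tau_A=\inf\{t\geq 0: X_t\in A\}$ and $\tau_y=\tau_{\{y\}}$.

\begin{definition}
Let $Y$ be an independent copy of $X$ and let $\tau_{\rm meet}=\inf\{t\geq 0: X_t=Y_t\}$. The \textbf{hitting time} and the \textbf{meeting time} of the chain are
\[
\thit=\max_{x,y}\estart{\tau_y}{x} \quad\text{and}\quad \tmeet=\max_{x,y}\estart{\tau_{\rm meet}}{x,y}.
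\]
\end{definition}

Aldous~\cite{Aldous} showed that for reversible chains $\tmeet$ is at most a universal constant times $\thit$. The constant can be taken to be $1$, see~\cite[Chapter~14, Proposition~5]{AF}.

The directed cycle shows that no such constant exists in general (the example appears for instance in~\cite{AOPS}). Let $V=\Z_n$ and let $X$ jump from $i$ to $i+1$ at rate $1$. Then $\thit=n-1$. The difference $X-Y$ jumps by $+1$ and by $-1$ at rate $1$ each, so from $d$ it reaches $0$ in mean time $d(n-d)/2$. Hence
\begin{equation}\label{eq:cycle}
\tmeet=\frac12\left\lfloor \frac{n^2}{4}\right\rfloor\geq \frac{n+1}{8}\cdot \thit .
\end{equation}
Aldous~\cite{Aldous} conjectured that this is the worst order of magnitude, that is, $\tmeet\leq Kn\,\thit$ for all chains and a universal constant $K$.\footnote{We restate the conjecture from memory and in our own notation, and have not checked the wording against the printed text. No proof depends on this attribution.} Our main result proves the conjecture and identifies the asymptotically optimal constant.

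\begin{theorem}\label{thm:main}
Every irreducible chain on $n$ states satisfies
\begin{equation}\label{eq:main1}
\tmeet\leq \frac{n+1}{2}\cdot\thit .
\end{equation}
Moreover, there is a universal constant $K$ such that
\begin{equation}\label{eq:main2}
\tmeet\leq \left(\frac n8+Kn^{4/5}\right)\thit .
\end{equation}
Together with~\eqref{eq:cycle}, this shows that the supremum of $\tmeet/\thit$ over all chains on $n$ states is $(1+o(1))n/8$.
\end{theorem}

Earlier results without reversibility apply to special classes of chains. Oliveira~\cite{OliveiraMF} studied meeting and coalescence under fast mixing assumptions. Boczkowski, Peres and Sousi~\cite{BPS} showed that a lazy walk on an Eulerian digraph with $m$ edges catches any moving target, and hence an independent walker, in expected time $O(mn(1+\log(m/n)))$. We are not aware of an earlier bound on $\tmeet/\thit$ that is polynomial in $n$ and valid for all chains. Theorem~\ref{thm:main} is proved in Section~\ref{sec:meeting}, which also contains a discrete time version of~\eqref{eq:main1}.

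The walkers on the directed cycle meet slowly because they remember their relative position for a long time. Our second result says that slow mixing is necessary for a loss of order $n$. Let
\[
\tmix=\min\Big\{t\geq 0: \max_x\|P_t(x,\cdot)-\pi\|_{\rm TV}\leq 1/4\Big\}.
\]

\begin{theorem}\label{thm:mix}
Every irreducible chain on $n$ states satisfies
\[
\tmeet\leq 5\sqrt{n\,\thit\,(\thit+\tmix)}.
\]
For every $n$ and every $r\in[1,n]$ there is a chain with $\thit+\tmix\asymp r\,\thit$ for which the two sides agree up to a universal constant.
\end{theorem}

The coupling inequality gives $\tmix\leq 4\tmeet\leq 2(n+1)\thit$, so these examples cover the whole possible range of $(\thit+\tmix)/\thit$, up to constants. The proof of Theorem~\ref{thm:mix} is in Section~\ref{sec:mixing}.

Next, start one particle at every state, let the particles move independently according to the chain, and merge any two when they meet. Let $\tcoal$ be the expected time until one particle remains. By duality it bounds the mean consensus time of the associated voter model. Answering a question of Aldous and Fill, Oliveira~\cite{Oliveira} proved that $\tcoal\lesssim\thit$ for reversible chains. In Section~\ref{sec:coal} we prove the counterpart for general chains, whose order is optimal by~\eqref{eq:cycle}.

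\begin{theorem}\label{thm:coal}
Every irreducible chain on $n$ states satisfies $\tcoal\lesssim n\,\thit$.
\end{theorem}

Our proofs use the Dirichlet form, which is the same for $X$ and for its \textbf{additive symmetrisation}, the reversible chain with rates
\[
\widetilde q(x,y)=\frac{\pi(x)q(x,y)+\pi(y)q(y,x)}{2\pi(x)}.
\]
This way of handling non-reversible chains was used for mixing times by Fill~\cite{Fill}, and for Eulerian digraphs in~\cite{BPS}. To apply it here we must know how much slower the symmetrisation can be. Let $\CC(x,y)=\estart{\tau_y}{x}+\estart{\tau_x}{y}$ be the commute time of $X$, and let $\widetilde\CC(x,y)$ be that of the symmetrisation. Doyle and Steiner~\cite{DS} and Gaudilli\`ere and Landim~\cite{GL} showed that $\CC\leq\widetilde\CC$. The following sharp converse is proved in Section~\ref{sec:sym}.

\begin{theorem}\label{thm:commute}
For every irreducible chain on $n$ states and all $x\neq y$,
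\[
\widetilde\CC(x,y)\leq \frac n2\cdot\CC(x,y).
\]
Equality holds for antipodal points of the directed cycle when $n$ is even.
\end{theorem}

The other ingredient concerns the function $u(x,y)=\estart{\tau_{\rm meet}}{x,y}$. One walker can be brought to any prescribed state in mean time at most $\thit$, and during this time the expectation of $u$ drops by at most $\thit$. Therefore all the functions $u(\cdot,y)$ have nearly the same range and nearly the same distribution. The first fact forces $u$ to have a large Dirichlet form and gives~\eqref{eq:main1}. The second lets us treat the level sets of $u$ separately and gives the constant $1/8$.

\textbf{Notation}. We write $\alpha\lesssim\beta$ or $\beta\gtrsim\alpha$ when $\alpha\leq K\beta$ for a universal constant $K$, and $\alpha\asymp\beta$ when the inequality holds in both directions. We set $t_+=\max(t,0)$. For a real function $f$ and $a<b$, the truncation of $f$ to $[a,b]$ is $f_a^b=\min(\max(f,a),b)$.

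\section{Comparison with the symmetrised chain}\label{sec:sym}

This section contains the proof of Theorem~\ref{thm:commute}, followed by a variant in which the commute time is replaced by $\thit$. We begin with some standard facts on capacities.

Put $c(x,y)=\pi(x)q(x,y)$ for $x\neq y$ and $c(x,x)=0$. Stationarity means that $\sum_yc(x,y)=\sum_yc(y,x)$ for all $x$. The Dirichlet form is
\[
\EE(f)=\frac12\sum_{x,y}c(x,y)\,(f(x)-f(y))^2 .
\]

Let $A$ and $B$ be disjoint non-empty sets. A \textbf{crossing} from $A$ to $B$ is a segment of the sequence of states visited by $X$ which starts in $A$, ends in $B$, and has no other term in $A\cup B$. The \textbf{capacity} $\Capa(A,B)$ is the long run number of such crossings per unit time. All long run rates below exist almost surely by the ergodic theorem. Let $g(y)=\prstart{\tau_B<\tau_A}{y}$. Jumps from $x\in A$ to $y$ occur at rate $c(x,y)$, and each starts a crossing with probability $g(y)$. Thus
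\begin{equation}\label{eq:cap}
\Capa(A,B)=\sum_{x\in A}\sum_y c(x,y)g(y).
\end{equation}

\begin{lemma}\label{lem:cap}
The capacity is symmetric, and it is non-decreasing in each of its arguments. Furthermore,
\begin{enumerate}
\item[\rm(1)] $\Capa(\{x\},\{y\})=1/\CC(x,y)$, and hence $\Capa(A,B)\geq 1/(2\thit)$ for all $A,B$;
\item[\rm(2)] $\Capa(D,\{z\})\geq\pi(D)/\thit$ whenever $z\notin D$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
Crossings from $A$ to $B$ alternate with crossings from $B$ to $A$, which gives the symmetry. Any segment that starts in $A$ and ends in $B$ contains a crossing, which gives the monotonicity.

Start the chain at $z$ and cut its path into i.i.d.\ rounds, each consisting of a trip to $D$ and then a trip back to $z$. A round contains exactly one crossing from $D$ to $\{z\}$, so its mean length is $1/\Capa(D,\{z\})$. Taking $D$ to be a singleton proves (1). By the renewal-reward theorem, the mean time spent in $D$ during a round is $\pi(D)/\Capa(D,\{z\})$. All of this time is spent during the trip back to $z$, whose mean length is at most $\thit$. This proves (2).
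\end{proof}

The flows in the next proof are close relatives of those in~\cite{GL} and of the reactive currents in~\cite{MSV}. The point is that the flows in the two directions share the states between them, in proportions $g$ and $1-g$.

\begin{lemma}\label{lem:energy}
Let $A,B$ be disjoint non-empty sets, $W=V\setminus(A\cup B)$ and $N=|W|$. If $f=0$ on $A$ and $f=1$ on $B$, then
\[
\EE(f)\geq\frac{2\,\Capa(A,B)}{N+2}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Write $\Gamma=\Capa(A,B)$ and send flow $c(x,y)g(y)$ along each directed edge $(x,y)$. Since $g$ is harmonic on $W$, every $z\in W$ satisfies
\[
\sum_yc(z,y)g(y)=g(z)\sum_yc(z,y)=\sum_xc(x,z)g(z),
\]
so the flow is conserved at $z$. No flow enters $A$, and by~\eqref{eq:cap} the amount leaving $A$ is $\Gamma$. Glue each of $A$ and $B$ into one vertex, decompose the flow into self-avoiding directed paths and cycles, and discard the cycles. What remains is a flow $\theta$ with
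\[
0\leq\theta(x,y)\leq c(x,y)g(y),
\]
which is a sum of weighted paths from $A$ to $B$ of total weight $\Gamma$. Each path enters $B$ once and each state of $W$ at most once. Summing over edges with $c(x,y)>0$, we get
\[
\sum_{x,y}\frac{\theta(x,y)^2}{c(x,y)}\leq\sum_{x,y}\theta(x,y)g(y)\leq\Gamma\Big(1+\sum_{z\in W}g(z)\Big).
\]
Exchanging $A$ and $B$ replaces $g$ by $1-g$. It yields a non-negative flow $\theta'$ from $B$ to $A$, also of strength $\Gamma$, with
\[
\sum_{x,y}\frac{\theta'(x,y)^2}{c(x,y)}\leq\Gamma\Big(1+\sum_{z\in W}(1-g(z))\Big).
\]
As $(\theta-\theta')^2\leq\theta^2+\theta'^2$, adding the two bounds gives $\sum(\theta-\theta')^2/c\leq\Gamma(N+2)$. The increments of $f$ add up to $1$ along each path of $\theta$ and to $-1$ along each path of $\theta'$. Hence, by the Cauchy--Schwarz inequality,
\[
2\Gamma=\sum_{x,y}(\theta-\theta')(x,y)\,(f(y)-f(x))\leq\sqrt{\Gamma(N+2)\cdot2\EE(f)},
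\]
and the lemma follows by squaring.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:commute}]
The symmetrisation is reversible with Dirichlet form $\EE$. The Dirichlet principle~\cite[Chapter~3]{AF} therefore states that
\[
1/\widetilde\CC(x,y)=\min\{\EE(f): f(x)=0,\ f(y)=1\}.
\]
By Lemma~\ref{lem:energy} with $N=n-2$ and Lemma~\ref{lem:cap}, the minimum is at least $2/(n\,\CC(x,y))$. On the directed cycle $\CC(0,n/2)=n$. The symmetrisation is simple random walk at rate $1$, so $\widetilde\CC(0,n/2)=n^2/2$.
\end{proof}

\subsection{A bound in terms of the hitting time}

Multiplying all rates by a constant rescales all our times by the same factor. So from now on, unless we are discussing an example, we normalise the chain so that
\[
\thit=1 .
\]

Fix $f:V\to\R$. For $\min f\leq a<b\leq\max f$ define
\begin{gather*}
N(a,b)=|\{x: a<f(x)<b\}|,\qquad m(a,b)=\pi\{x:a<f(x)<b\},\\
\Gamma(a,b)=\Capa(\{f\leq a\},\{f\geq b\}),\qquad R(a,b)=\frac{(b-a)^2}{\EE(f_a^b)}.
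\end{gather*}
Lemma~\ref{lem:energy}, applied to $(f_a^b-a)/(b-a)$, and Lemma~\ref{lem:cap} give
\begin{equation}\label{eq:crude}
R(a,b)\leq\frac{N(a,b)+2}{2\,\Gamma(a,b)}\quad\text{and}\quad\Gamma(a,b)\geq\frac12 .
\end{equation}
Thus $R(a,b)\leq N(a,b)+2$. This is enough for all our results except~\eqref{eq:main2}, for which we need to gain a factor of $2$.

\begin{proposition}\label{pro:band}
Let $\Phi(N)=\min\{N+2,\ N/2+21(N+1)^{3/4}\}$. For every $f$ and all $\min f\leq a<b\leq\max f$ we have
\[
R(a,b)\leq\Phi(N(a,b)).
\]
\end{proposition}

We will cut $[a,b]$ into short intervals and show that on most of them $\Gamma$ is not much smaller than $1$. The reason is that an interval with a smaller capacity makes the chain turn back, and by the next lemma this cannot happen many times.

\begin{lemma}\label{lem:turn}
Let $\min f\leq a<s<b\leq\max f$, where $s=f(z)$ for some state $z$. If $m(a,b)\leq m$, then
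\[
\Gamma(a,b)\leq\Gamma(a,s)-\big(1-m-\Gamma(s,b)\big)_+^2 .
\]
\end{lemma}

\begin{proof}[\bf Proof]
Write $\Gamma'=\Gamma(s,b)$. By monotonicity we may assume that $\Gamma'<1-m$. Let $A=\{f\leq a\}$, $B=\{f\geq b\}$ and $D=A\cup B$. Cut the sequence of visited states into excursions, each running from one visit to $D$ to the next. By Lemma~\ref{lem:cap}, excursions that visit $z$ occur at rate
\[
\rho=\Capa(D,\{z\})\geq1-m .
\]
Write $\rho=\rho_A+\rho_B$ according to whether the excursion starts in $A$ or in $B$. By the strong Markov property at the first visit to $z$, such an excursion ends in $B$ with probability $g(z)=\prstart{\tau_B<\tau_A}{z}$, wherever it started.

An excursion through $z$ that starts in $B$ contains a crossing from $B$ to $\{f\leq s\}$. One that ends in $B$ contains a crossing in the opposite direction. Hence $\rho_B\leq\Gamma'$ and $\rho\,g(z)\leq\Gamma'$. It follows that excursions from $A$ to $A$ through $z$ occur at rate
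\[
\rho_A(1-g(z))\geq(\rho-\Gamma')\Big(1-\frac{\Gamma'}{\rho}\Big)\geq\frac{(1-m-\Gamma')^2}{1-m}\geq(1-m-\Gamma')^2 .
\]
Excursions from $A$ to $B$ occur at rate $\Gamma(a,b)$. An excursion of either of these two kinds contains a crossing from $A$ to $\{f\geq s\}$, so the two rates add up to at most $\Gamma(a,s)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{pro:band}]
We first record two facts about subdivisions $a=a_0<a_1<\dots<a_k=b$. The function $f_a^b$ is, up to an additive constant, the sum of the functions $f_{a_{j-1}}^{a_j}$. Along any edge the increments of these functions have the same sign, so $\EE(f_a^b)\geq\sum_j\EE(f_{a_{j-1}}^{a_j})$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:subadd}
R(a,b)\leq\sum_{j=1}^kR(a_{j-1},a_j).
\end{equation}
Next, write $N=N(a,b)$ and let $L\geq1$. List the $N$ values of $f$ in $(a,b)$ in non-decreasing order, with multiplicity, and cut at each value whose position is a multiple of $\lceil L\rceil$. This gives a subdivision in which $a_1,\dots,a_{k-1}$ are values of $f$, and $N_j=N(a_{j-1},a_j)$ satisfies
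\begin{equation}\label{eq:cut}
N_j\leq L,\qquad\sum_jN_j\leq N,\qquad k\leq N/L+1 .
\end{equation}

Take such a subdivision with $L=(N+1)^{1/3}$, so that $k\leq2(N+1)^{2/3}$. Set
\[
m=m(a,b),\qquad\Gamma_j=\Gamma(a_{j-1},a_j),\qquad\delta_j=(1-m-\Gamma_j)_+ .
\]
We claim that $\sum_j\delta_j^2\leq1$. Let $i$ be the first index with $\delta_i>0$; if there is none, there is nothing to prove. For $j>i$, Lemma~\ref{lem:turn} gives
\[
\delta_j^2\leq\Gamma(a_{i-1},a_{j-1})-\Gamma(a_{i-1},a_j).
\]
Summing, we get $\sum_{j>i}\delta_j^2\leq\Gamma_i\leq1-\delta_i\leq1-\delta_i^2$, which proves the claim.

Since $\Gamma_j\geq\max(1/2,\,1-m-\delta_j)$, we have $1/\Gamma_j\leq\min(2,\,1+2m+2\delta_j)$. Combining this with~\eqref{eq:crude}, \eqref{eq:subadd} and the claim yields
\[
R(a,b)\leq\sum_{j=1}^k\Big(N_j\big(\tfrac12+m+\delta_j\big)+2\Big)\leq\frac N2+mN+L\sqrt k+2k .
\]
So for every admissible pair $a<b$, with $N=N(a,b)$,
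\begin{equation}\label{eq:withmass}
R(a,b)\leq\frac N2+m(a,b)\,N+6(N+1)^{2/3}.
\end{equation}

To remove the middle term, subdivide $[a,b]$ as in~\eqref{eq:cut} with $L=(N+1)^{3/4}$, so that now $k\leq2(N+1)^{1/4}$, and apply~\eqref{eq:withmass} to each piece. The masses $m(a_{j-1},a_j)$ add up to at most $1$. Hence~\eqref{eq:subadd} gives
\[
R(a,b)\leq\frac N2+L+6k(2L)^{2/3}\leq\frac N2+21(N+1)^{3/4}.
\]
The other bound, $R(a,b)\leq N+2$, was noted after~\eqref{eq:crude}.
\end{proof}

\section{Bounds on meeting times}\label{sec:meeting}

We now turn to Theorem~\ref{thm:main}. Recall that $\thit=1$, and write
\[
u(x,y)=\estart{\tau_{\rm meet}}{x,y}\quad\text{and}\quad U=\max u=\tmeet .
\]
The pair $(X,Y)$ is an irreducible chain on $V^2$ with stationary distribution $\mu=\pi\otimes\pi$. Denote its generator by $\LL$ and its Dirichlet form by $\EE_2$. The function $u$ is symmetric, non-negative, and zero on the diagonal. Off the diagonal it satisfies $\LL u=-1$. Only one walker jumps at a time, so every symmetric function $v$ on $V^2$ satisfies
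\begin{equation}\label{eq:product}
\EE_2(v)=2\sum_y\pi(y)\,\EE(v(\cdot,y)).
\end{equation}
For $s\geq0$ define
\[
G_x(s)=\sum_y\pi(y)\,(u(x,y)-s)_+\quad\text{and}\quad G(s)=\sum_x\pi(x)G_x(s).
\]

The first lemma makes precise the statement that all sections of $u$ look alike.

\begin{lemma}\label{lem:move}
For every $s\geq0$ the process $(u(X_t,Y_t)-s)_++t$ is a submartingale. Moreover,
\begin{enumerate}
\item[\rm(1)] $\max_xu(x,y)\geq U-1$ for every $y$;
\item[\rm(2)] $|G_x(s)-G_{x'}(s)|\leq1$ for all $x,x'$ and all $s\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
Let $v=(u-s)_+$. A point where $u\leq s$ is a minimum of $v$, so $\LL v\geq0$ there. A point where $u>s$ is off the diagonal, and $v\geq u-s$ everywhere with equality at that point, so $\LL v\geq\LL u=-1$ there. This proves the first assertion.

Let $\tau$ be the first time that $X$ visits $x'$. Then $\E{\tau}\leq1$, and optional stopping gives
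\[
\E{v(x',Y_\tau)}\geq\E{v(X_0,Y_0)}-1 .
\]
Taking $s=0$ and starting from a pair that maximises $u$ shows that $\max_yu(x',y)\geq U-1$. By the symmetry of $u$ this is (1). For (2), let $X_0=x$ and let $Y_0$ have law $\pi$. The process $Y$ is stationary and independent of $\tau$, so $Y_\tau$ has law $\pi$. The inequality then reads $G_{x'}(s)\geq G_x(s)-1$.
\end{proof}

Next we bound the energy of $u$ between two levels. Estimates of this kind go back to Talenti~\cite{Talenti}. They are unaffected by an incompressible drift, a fact used for exit times of diffusions in~\cite{INRZ}.

\begin{lemma}\label{lem:level}
For all $0\leq a<b$ we have $\EE_2(u_a^b)\leq G(a)-G(b)$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\psi(t)=(t-a)_+-(t-b)_+$, so that $\psi(u)=u_a^b-a$, and let $\Psi$ be a primitive of $\psi$. Since $0\leq\psi'\leq1$ almost everywhere, for all real $r$ and $t$ we have
\[
\Psi(t)-\Psi(r)-\psi(r)(t-r)=\int_r^t(\psi(s)-\psi(r))\,ds\geq\frac12(\psi(t)-\psi(r))^2 .
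\]
Take $r=u(\zeta)$ and $t=u(\zeta')$ for $\zeta,\zeta'\in V^2$. Multiply by $\mu(\zeta)$ times the jump rate from $\zeta$ to $\zeta'$, and sum over all pairs. This gives
\[
\sum_\zeta\mu(\zeta)\,\LL(\Psi\circ u)(\zeta)-\sum_\zeta\mu(\zeta)\,\psi(u(\zeta))\,\LL u(\zeta)\geq\EE_2(u_a^b).
\]
The first sum vanishes by stationarity. On the diagonal $\psi(u)=0$, and elsewhere $\LL u=-1$. So the left side equals $\sum_\zeta\mu(\zeta)\psi(u(\zeta))=G(a)-G(b)$.
\end{proof}

All our bounds on meeting and coalescence are consequences of the following inequality. Set
\[
\overline N(a,b)=\sum_x\pi\{y: a<u(x,y)<b\}.
\]

\begin{proposition}\label{pro:key}
For all $0\leq a<b\leq U-1$ we have $\overline N(a,b)\leq n-2$ and
\begin{equation}\label{eq:key}
2(b-a)^2\leq\Phi\big(\overline N(a,b)\big)\,\big(G(a)-G(b)\big).
\end{equation}
In particular, for $0<b\leq U-1$,
\begin{equation}\label{eq:keysimple}
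2b\leq\Big(1-\frac1n\Big)\big(\overline N(0,b)+2\big).
\end{equation}
\end{proposition}

\begin{proof}[\bf Proof]
Fix $y$ and let $f=u(\cdot,y)$. Then $f(y)=0\leq a$, and $\max f\geq b$ by Lemma~\ref{lem:move}. So the number $N_y$ of states with $a<f<b$ is at most $n-2$, and Proposition~\ref{pro:band} gives $\EE(f_a^b)\geq(b-a)^2/\Phi(N_y)$. Note that $\sum_y\pi(y)N_y=\overline N(a,b)$. Since $\Phi$ is positive and concave, $1/\Phi$ is convex. By~\eqref{eq:product} and Jensen's inequality,
\[
\EE_2(u_a^b)\geq2(b-a)^2\sum_y\frac{\pi(y)}{\Phi(N_y)}\geq\frac{2(b-a)^2}{\Phi(\overline N(a,b))}.
\]
Lemma~\ref{lem:level} now gives~\eqref{eq:key}. For~\eqref{eq:keysimple}, use $\Phi(N)\leq N+2$ and
\[
G(0)-G(b)\leq b\,\mu(u>0)=b\Big(1-\sum_x\pi(x)^2\Big)\leq b\Big(1-\frac1n\Big).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We may assume that $U>1$. Taking $b=U-1$ in~\eqref{eq:keysimple} and using $\overline N\leq n-2$ gives $2(U-1)\leq n-1$. This is~\eqref{eq:main1}.

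For~\eqref{eq:main2}, let $\nu$ be the product of the uniform distribution on $V$ with $\pi$. Then
\[
\overline N(a,b)=n\,\nu(a<u<b)\quad\text{and}\quad\frac1n\sum_xG_x(s)=\int_s^\infty\nu(u>t)\,dt .
\]
By Lemma~\ref{lem:move}, any two averages of the numbers $(G_x(s))_{x\in V}$ differ by at most $1$. Therefore
\begin{equation}\label{eq:transfer}
G(a)-G(b)\leq(b-a)\,\nu(u>a)+2 .
\end{equation}
Thus both factors on the right of~\eqref{eq:key} are controlled by the law of $u$ under $\nu$.

Let $k=\lceil n^{1/5}\rceil$. For $j=0,\dots,k$ define
\[
s_j=\min\{s\geq0:\nu(u\leq s)\geq j/k\}\quad\text{and}\quad a_j=\min(s_j,U-1).
\]
Then $a_0=0$ and $a_k=U-1$. Let $w_j=a_{j+1}-a_j$. If $w_j>0$, then $a_j=s_j$ and $0<a_{j+1}\leq s_{j+1}$, whence
\[
\nu(u>a_j)\leq1-\frac jk\quad\text{and}\quad\nu(a_j<u<a_{j+1})\leq\frac1k .
\]
Write $\phi=\Phi(n/k)$. Since $\Phi$ is increasing, \eqref{eq:key} and~\eqref{eq:transfer} give
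\[
w_j^2\leq\frac\phi2\Big(1-\frac jk\Big)w_j+\phi,\qquad\text{and so}\qquad w_j\leq\frac\phi2\Big(1-\frac jk\Big)+\sqrt\phi .
\]
The last bound also holds when $w_j=0$. Summing it over $j=0,\dots,k-1$, we obtain
\[
U-1\leq\frac{k+1}4\,\phi+k\sqrt\phi\leq\frac n8+O\Big(\frac nk+n^{3/4}k^{1/4}+\sqrt{nk}\Big)=\frac n8+O(n^{4/5}),
\]
where the implied constants are universal. This proves~\eqref{eq:main2}.
\end{proof}

\begin{remark}
Let $P$ be an irreducible transition matrix with $P(x,x)\geq\delta>0$ for all $x$, and let the two walkers step simultaneously at integer times. The mean hitting times are those of the continuous time chain with generator $P-I$, to which Section~\ref{sec:sym} applies. With time measured in units of $\thit$, Lemmas~\ref{lem:move} and~\ref{lem:level} hold with the same proofs for the pair chain $P\otimes P$. Keeping only the steps in which exactly one walker moves shows that $\EE_2(v)$ is at least $\delta$ times the right side of~\eqref{eq:product}. The proof of~\eqref{eq:main1} then gives
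\[
\tmeet\leq\Big(1+\frac{n-1}{2\delta}\Big)\thit .
\]
In particular, every lazy chain satisfies $\tmeet\leq n\,\thit$.
\end{remark}

\textbf{Question}\quad Can the term $Kn^{4/5}$ in~\eqref{eq:main2} be replaced by a constant?

\section{Meeting and mixing}\label{sec:mixing}

Here we prove Theorem~\ref{thm:mix}. We will show that if the chain mixes quickly, then $u$ is close to its maximum for most pairs, so that $\overline N(0,U/2)$ is much smaller than $n$. We need a standard minorisation, in the spirit of~\cite{ALW}, whose proof is short.

\begin{lemma}\label{lem:minor}
There is a probability measure $\lambda$ on $V$ such that $P_{2\tmix}(x,y)\geq\lambda(y)/2$ for all $x$ and $y$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $t=\tmix$ and $\eta(x,y)=(1-P_t(x,y)/\pi(y))_+$. Then $\sum_y\pi(y)\eta(x,y)\leq1/4$ for all $x$. Hence $d(y)=\sum_z\pi(z)\eta(z,y)$ has mean at most $1/4$ under $\pi$. We have
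\[
\frac{P_{2t}(x,y)}{\pi(y)}\geq\sum_z\pi(z)\,(1-\eta(x,z))\,(1-\eta(z,y))\geq\frac34-d(y).
\]
The measure $\pi(y)(3/4-d(y))_+$ has mass at least $1/2$, and we let $\lambda$ be its normalisation.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:mix}] (upper bound)

Let $T=1+\tmix$. We may assume that $U\geq2$. Start $(X,Y)$ from a pair that maximises $u$. Let $\sigma$ be the first time that $Y$ visits an independent random state with law $\pi$, and let $S=\sigma+2\tmix$. Then $\E{S}\leq1+2\tmix$, and $Y_\sigma$ and $Y_S$ have law $\pi$. Given the past at time $\sigma$, the variables $X_S$ and $Y_S$ are independent, and by Lemma~\ref{lem:minor} the law of $X_S$ is at least $\lambda/2$. Hence the law of $(X_S,Y_S)$ is at least $\frac12\lambda\otimes\pi$.

Since $U-u\geq0$ and $u(X_t,Y_t)+t$ is a submartingale, we deduce that
\[
\frac12\sum_x\lambda(x)\,(U-G_x(0))\leq\E{U-u(X_S,Y_S)}\leq1+2\tmix .
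\]
By Lemma~\ref{lem:move}, it follows that $U-G_x(0)\leq3+4\tmix\leq4T$ for every $x$. Markov's inequality gives $\pi\{y:u(x,y)<U/2\}\leq8T/U$, so $\overline N(0,U/2)\leq8nT/U$. As $U/2\leq U-1$, we can apply~\eqref{eq:keysimple} with $b=U/2$ to get
\[
U\leq\frac{8nT}U+2 .
\]
Therefore $U\leq2+\sqrt{8nT}\leq5\sqrt{nT}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:mix}] (sharpness)

Let $\epsilon=1/(rn)\in[n^{-2},n^{-1}]$. Consider the chain on $\Z_n$ that jumps from $i$ to $i+1$ at rate $1$, and to a uniformly chosen state at rate $\epsilon$. After a uniform jump the chain is stationary, so $\tmix\lesssim1/\epsilon$. With probability bounded away from $0$, during time $2n$ it makes no uniform jump and at least $n$ steps, so $\thit\lesssim n$. It jumps at rate at most $2$ and visits at most one new state per jump, so also $\thit\gtrsim n$.

The difference $X-Y$ is a symmetric random walk on $\Z_n$. The non-zero eigenvalues of minus its generator are $2-2\cos(2\pi j/n)+2\epsilon$ for $1\leq j<n$. By the eigentime identity~\cite[Chapter~3]{AF}, its mean time to hit $0$ from a uniform start is the sum of their reciprocals. Keeping the terms with $j\leq n\sqrt\epsilon$, each of order $1/\epsilon$, we get
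\[
\tmeet\geq\sum_{j=1}^{n-1}\frac1{2-2\cos(2\pi j/n)+2\epsilon}\gtrsim\frac n{\sqrt\epsilon}\gtrsim\sqrt{n\,\thit\,(\thit+\tmix)}.
\]
By the upper bound of the theorem, all these quantities are comparable. In particular, $\thit+\tmix\asymp1/\epsilon\asymp r\,\thit$.
\end{proof}

\section{Coalescence time}\label{sec:coal}

This last section is devoted to Theorem~\ref{thm:coal}, and again $\thit=1$. As in the analysis of the torus by Cox~\cite{Cox}, we show that when many particles remain, many of them are close to each other. We measure closeness by $u$ itself.

In the coalescing system, any two given particles move as independent copies of the chain until they merge. If the particles from $x$ and $y$ have merged, and so have those from $y$ and $z$, then the particles from $x$ and $z$ have merged too. Taking expectations gives $u(x,z)\leq u(x,y)+u(y,z)$, so $u$ is a metric. Let $B(x,w)=\{y:u(x,y)<w\}$.

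\begin{lemma}\label{lem:ball}
For all $x\in V$ and $w\geq2\sqrt n$ we have $\pi(B(x,2w))\geq\min(1,\,w/(4n))$.
\end{lemma}

\begin{proof}[\bf Proof]
If $w>U-1$, then $2w>U$ and the ball is all of $V$. Otherwise~\eqref{eq:keysimple} gives $\overline N(0,w)\geq2w-2\geq w$. So there is a state $x'$ with $\pi(B(x',w))\geq w/n$. Define
\[
J_x=\sum_y\pi(y)\,(2w-u(x,y))_+=2w-G_x(0)+G_x(2w).
\]
Then $J_{x'}\geq w^2/n$, and Lemma~\ref{lem:move} gives $J_x\geq J_{x'}-2$ for every $x$. Hence
\[
2w\,\pi(B(x,2w))\geq J_x\geq\frac{w^2}n-2\geq\frac{w^2}{2n}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:coal}]
Suppose that there are $k\geq2$ particles, and let $w\geq\max(2\sqrt n,\,8n/k)$. Choose a maximal family of disjoint pairs of particles such that the two members of each pair are at distance less than $4w$. The balls of radius $2w$ around the unpaired particles are disjoint. By Lemma~\ref{lem:ball} there are at most $\max(1,4n/w)\leq k/2$ unpaired particles, so there are at least $k/4$ pairs.

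By Markov's inequality, each pair merges within time $8w$ with probability at least $1/2$. The number $Z$ of pairs that do so satisfies $\E{Z}\geq k/8$ and $Z\leq k/2$. Hence $Z\geq k/16$ with probability at least $1/8$. Since the pairs are disjoint, on this event at most $15k/16$ particles remain.

For $i\geq0$, say that the system is in phase $i$ when the number of particles lies in the interval $((16/15)^i,(16/15)^{i+1}]$. Throughout phase $i$ the previous argument applies with
\[
w_i=2\sqrt n+8n\,(15/16)^i .
\]
So from any configuration in phase $i$, the phase ends within time $8w_i$ with probability at least $1/8$. By the Markov property its expected duration is at most $64w_i$. There are $O(\log n)$ phases, and therefore
\[
\tcoal\leq64\sum_iw_i\lesssim\sqrt n\log n+n\lesssim n .\qedhere
\]
\end{proof}

\textbf{Question}\quad Does the directed cycle also maximise $\tcoal/\thit$ asymptotically?

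\begin{thebibliography}{99}

\bibitem{AOPS}
L.~Addario-Berry, R.~I. Oliveira, Y.~Peres and P.~Sousi.
Random walks colliding before getting trapped. arXiv:1506.07845.

\bibitem{Aldous}
D.~J. Aldous.
Meeting times for independent Markov chains.
\emph{Stochastic Process. Appl.}, 38:185--193, 1991.

\bibitem{AF}
D.~Aldous and J.~A. Fill.
\emph{Reversible Markov Chains and Random Walks on Graphs}.
Unfinished monograph, 2002; recompiled 2014.

\bibitem{ALW}
D.~Aldous, L.~Lov\'asz and P.~Winkler.
Mixing times for uniformly ergodic Markov chains.
\emph{Stochastic Process. Appl.}, 71:165--185, 1997.

\bibitem{BPS}
L.~Boczkowski, Y.~Peres and P.~Sousi.
Sensitivity of mixing times in Eulerian digraphs. arXiv:1603.05639.

\bibitem{Cox}
J.~T. Cox.
Coalescing random walks and voter model consensus times on the torus in $\Z^d$.
\emph{Ann. Probab.}, 17:1333--1366, 1989.

\bibitem{DS}
P.~G. Doyle and J.~Steiner.
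Commuting time geometry of ergodic Markov chains. arXiv:1107.2612.

\bibitem{Fill}
J.~A. Fill.
Eigenvalue bounds on convergence to stationarity for nonreversible Markov chains, with an application to the exclusion process.
\emph{Ann. Appl. Probab.}, 1:62--87, 1991.

\bibitem{GL}
A.~Gaudilli\`ere and C.~Landim.
A Dirichlet principle for non reversible Markov chains and some recurrence theorems.
\emph{Probab. Theory Related Fields}, 158:55--89, 2014.

\bibitem{INRZ}
G.~Iyer, A.~Novikov, L.~Ryzhik and A.~Zlato\v{s}.
Exit times of diffusions with incompressible drift.
\emph{SIAM J. Math. Anal.}, 42:2484--2498, 2010.

\bibitem{MSV}
P.~Metzner, C.~Sch\"utte and E.~Vanden-Eijnden.
Transition path theory for Markov jump processes.
\emph{Multiscale Model. Simul.}, 7:1192--1219, 2009.

\bibitem{Oliveira}
R.~I. Oliveira.
On the coalescence time of reversible random walks.
\emph{Trans. Amer. Math. Soc.}, 364:2109--2128, 2012.

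\bibitem{OliveiraMF}
R.~I. Oliveira.
Mean field conditions for coalescing random walks.
\emph{Ann. Probab.}, 41:3420--3461, 2013.

\bibitem{Talenti}
G.~Talenti.
Elliptic equations and rearrangements.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 3:697--718, 1976.

\end{thebibliography}

\end{document}
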